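\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Sturm theorem, the Maslov index and the classification of pulse solutions to a fourth order equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $u''''+Pu''+u-u^2=0$ is known to have infinitely many pulse solutions when $-2<P\le0$. Numerical work of Chardard, Dias and Bridges indicates that the Maslov index of such a pulse is determined by a sequence of integers describing its shape. In this paper we prove that, throughout this parameter range, every pulse is nondegenerate, and its Morse index equals the number of its critical points at which $u''(u-u^2)\ge0$. This is a fourth order counterpart of the Sturm oscillation theorem. We then show that every finite sequence of positive integers describes exactly one pulse and that there are no other pulses. The Chardard--Dias--Bridges formula follows for all of them. The proofs use no computer assistance and no assumption that the peaks are far apart.
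\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}

The stability of a localized pattern is governed by the spectrum of a linear operator whose coefficients depend on the pattern. For a scalar second order equation, Sturm--Liouville theory removes the need to compute this spectrum: the number of unstable eigenvalues of a pulse is the number of its critical points. For fourth order equations this rule fails. The tails of a pulse may oscillate, so that it has infinitely many critical points, and infinitely many different pulses may coexist.

This work gives a replacement for the rule in the case of
\begin{equation}\label{eq:pde}
u_t=-\partial_x^4u-P\partial_x^2u-u+u^2 .
\end{equation}
The stationary solutions of \eqref{eq:pde} describe the buckling of a strut on an elastic foundation and the solitary waves of the fifth order Korteweg--de Vries equation. For $P\le-2$ there is a unique pulse \cite{AT}, and it is transverse \cite{BCT}. For $P$ slightly larger than $-2$ there are infinitely many multi-pulses \cite{CT,BCT}, as one expects from Devaney's theorem \cite{Dev}, and Buffoni \cite{Buf} proved that infinitely many exist for every $P\in(-2,0]$. Buffoni, Champneys and Toland \cite{BCT} followed these solutions numerically in $P$. They organized them by labels $n(\ell_1,\dots,\ell_{n-1})$, in which $n$ counts the large peaks and $\ell_j$ records the small oscillations between neighboring peaks.

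Chardard, Dias and Bridges \cite{CDB,CDB2} found numerically that the label determines the Maslov index. If $n_{\rm even}$ and $n_{\rm odd}$ are the numbers of even and odd entries $\ell_j$, their formula is
\begin{equation}\label{eq:CDB}
\text{Maslov index}=n_{\rm even}+2n_{\rm odd}+2 .
\end{equation}
Beck, Jaquette and Pieper \cite[Section 5]{BJP} proposed the proof of this relation as a way of extending Sturm--Liouville theory to fourth order equations.

Two kinds of rigorous result come close to this question. The first equates the number of unstable eigenvalues of a fourth order operator with a number of conjugate points \cite{How,BJP}. The conjugate points must then be found for each pulse, for example by validated numerics \cite{BJP2}. The second is Sandstede's theory of multi-pulses \cite{San97,San98}; see also \cite{KPS}. It gives a parity rule of the type \eqref{eq:CDB} for pulses assembled from widely separated copies of a nondegenerate primary pulse. It does not cover closely spaced peaks, and it does not say which other pulses exist.

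We determine all pulses and all of their indices for $-2<P\le0$. The first step is a formula for the number of unstable eigenvalues in terms of the critical points of the profile. Its proof also shows that no pulse is degenerate. No bifurcation can therefore occur, and the pulses can be enumerated by continuation to $P=-2$. Table \ref{tab} gives examples.

\begin{table}[h]
\centering
\begin{tabular}{||c c c c||}
\hline
Label & Critical points counted & Unstable eigenvalues & Maslov index\\
\hline\hline
$1$ & one peak & 1 & 2\\
$2(1)$ & two peaks, one positive minimum & 3 & 4\\
$2(2)$ & two peaks & 2 & 3\\
$3(1,4)$ & three peaks, one positive minimum & 4 & 5\\
\hline
\end{tabular}
\caption{Some pulses of \eqref{eq:pde} and their indices, for any $P\in(-2,0]$.}\label{tab}
\end{table}

\subsection{Mathematical Preliminaries}

Set $\kappa=-P/2$ and $F(u)=u^2/2-u^3/3$. A \emph{pulse} is a nonzero solution of
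\begin{equation}\label{eq:ode}
\varphi''''-2\kappa\varphi''+F'(\varphi)=0
\end{equation}
that tends to zero as $x\to\pm\infty$. For $P<2$ it is real analytic and decays exponentially with its derivatives. The first integral
\[
H(u)=u'u'''-\tfrac12(u'')^2-\kappa(u')^2+F(u)
\]
vanishes on a pulse. Writing $p=\varphi'$ and $w=\varphi''$ throughout, we have
\begin{equation}\label{eq:energy}
pw'=\tfrac12w^2+\kappa p^2-F(\varphi).
\end{equation}
In particular, $w^2=2F(\varphi)$ at every critical point. A zero of $\varphi$ is therefore either simple or triple.

The linearization of \eqref{eq:pde} about $\varphi$ is $-\cH$, where
\[
\cH=\partial_x^4-2\kappa\partial_x^2+F''(\varphi)
\]
is self-adjoint on $L^2(\R)$ with domain $H^4(\R)$. Its essential spectrum is positive, and $\cH\varphi'=0$. The Morse index $\Mor(\varphi)$ is the number of negative eigenvalues of $\cH$, counted with multiplicity. This is the number of unstable eigenvalues of the pulse. We call $\varphi$ \emph{nondegenerate} if $\varphi'$ spans $\ker\cH$, which means that the stable and unstable manifolds of the origin meet transversally along $\varphi$ inside $\{H=0\}$. In the normalization of \cite{CDB,CDB2}, the Maslov index of a nondegenerate pulse is $\Mor(\varphi)+1$.

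\begin{definition}\label{def:label}
A critical point of $\varphi$ is \emph{active} if $\varphi''F'(\varphi)\ge0$ there. The number of active points is denoted $N(\varphi)$. A \emph{peak} is a local maximum at which $\varphi>1$, and a \emph{gap} is the open interval between two consecutive peaks. The \emph{label} of a pulse with $n$ peaks is $n(\ell_1,\dots,\ell_{n-1})$, where $\ell_j$ is the number of distinct zeros plus the number of active points in the $j$th gap.
\end{definition}

This is the form of the Buffoni--Champneys--Toland labeling that we use. We will see that, as $P\downarrow-2$, the values $\ell_j=1,2,3,\dots$ enumerate the possible distances between neighboring peaks in increasing order. We will also see that for $-2\le P\le0$ the active points are the peaks, the positive local minima, the negative local maxima and the triple zeros.

\subsection{Statement of Main Results}

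\begin{theorem}\label{thm:sturm}
Let $-2\le P\le0$. Every pulse $\varphi$ of \eqref{eq:pde} is nondegenerate, and
\[
\Mor(\varphi)=N(\varphi).
\]
Each gap contains at most one active point, and there are none before the first peak or after the last.
\end{theorem}

\begin{remark}
For the second order equation $\varphi''=F'(\varphi)$, every critical point is active. The same formula is then the classical Sturm theorem.
\end{remark}

\begin{theorem}\label{thm:class}
Let $-2<P\le0$. For every $n\ge1$ and all positive integers $\ell_1,\dots,\ell_{n-1}$ there is exactly one pulse, up to translation, with label $n(\ell_1,\dots,\ell_{n-1})$. There are no other pulses. Each pulse depends smoothly on $P$ and satisfies
\[
\Mor(\varphi)=n+n_{\rm odd}.
\]
Equivalently, its Maslov index is given by \eqref{eq:CDB}.
\end{theorem}

\begin{remark}
By uniqueness, a pulse is symmetric if and only if its label is a palindrome. By nondegeneracy, each branch continues into $P>0$, and its index is given by \eqref{eq:CDB} for as long as it remains nondegenerate. Some restriction on $P$ is needed in the theorems. Near $P=2$ there are small pulses without any peak \cite{IP}, and the computations in \cite{BCT} show most branches turning back before $P=2$.
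\end{remark}

One of the two inequalities in Theorem \ref{thm:sturm} also holds for the Swift--Hohenberg equation studied in \cite{BJP}. It gives a test for instability that uses only the graph of the pulse.

\begin{proposition}\label{prop:SH}
Let $\mu>0$ and $\nu^2\le\frac95(1+\mu)$. The number of unstable eigenvalues of a pulse of
\[
u_t=-(1+\partial_x^2)^2u-\mu u+\nu u^2-u^3
\]
is at least the total number of its positive local minima, negative local maxima and triple zeros.
\end{proposition}

In \S\ref{S:form} we reduce the quadratic form of $\cH$ to a second order form and prove Proposition \ref{prop:SH}. We prove Theorem \ref{thm:sturm} in \S\ref{S:count} and Theorem \ref{thm:class} in \S\ref{S:class}. Open questions are discussed in \S\ref{S:future}, and Appendix \ref{S:app} contains three computational proofs.

\section{Active Points and the Reduced Quadratic Form}\label{S:form}

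The results of this section hold for any $\kappa$ and any polynomial $F$ with $F(0)=F'(0)=0$, provided that the origin is a hyperbolic equilibrium of \eqref{eq:ode}. The quadratic form of $\cH$ is
\[
Q(h)=\int_\R q(h)\,dx,\qquad q(h)=(h'')^2+2\kappa(h')^2+F''(\varphi)h^2 .
\]
We use Jacobi's substitution: away from the critical points of $\varphi$, set
\[
\xi=h/p,\qquad y=\xi'.
\]
We write $\xi_h$ and $y_h$ when necessary. For an interval $I$ whose finite endpoints are not critical points, define
\[
Q_I(h)=\int_Iq(h)\,dx-\big[B(h)\big]_I,\qquad
B(h)=(p'p''-pp'''+2\kappa pp')\xi^2+2pp''\xi y+2pp'y^2 .
\]
Here $[\,\cdot\,]_I$ is the value at the right endpoint minus the value at the left endpoint, and infinite endpoints are omitted. If $\R$ is divided into finitely many such intervals, then $Q=\sum_IQ_I$. We also need the linearization of the first integral,
\[
D(h)=ph'''+p''h'-p'h''-2\kappa ph'+F'(\varphi)h,\qquad D(h)'=p\,\cH h .
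\]

\begin{lemma}\label{lem:ident}
The following identities hold.
\begin{enumerate}[a)]
\item Away from critical points, $D(h)=(p^2y')'-(4F(\varphi)-2\kappa p^2)y$.
\item If $I$ is compact and $\xi$ is smooth on $I$, then
\[
Q_I(h)=\int_I\Big(p^2(y')^2+(4F(\varphi)-2\kappa p^2)y^2\Big)dx .
\]
\item For $h\in H^4(I)$ and $k\in H^2(I)$, the associated bilinear form is
\[
Q_I(h,k)=\int_Ik\,\cH h\,dx+\big[p^2y_h'y_k-\xi_kD(h)\big]_I .
\]
In particular, adding a multiple of $\varphi'$ to $h$ does not change $Q_I(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \S\ref{A:ident}.
\end{proof}

\subsection{Negative Directions}

We call a compact interval $I$ \emph{negative} if some $h\in H^2(I)$ has $Q_I(h)<0$ and has $y=0$ at both endpoints.

\begin{lemma}\label{lem:negative}
\begin{enumerate}[a)]
\item If there are $k$ disjoint negative intervals, then $\Mor(\varphi)\ge k$.
\item Every small interval centered at a triple zero is negative.
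\item Let $x_0$ be a critical point with $w(x_0)\ne0$, and let $J$ be the component of $\{w\ne0\}$ that contains it. Suppose that $h$ is smooth and that, for one choice of sign, the following hold: $\pm y\to+\infty$ at $x_0$, $\pm y<0$ on $\partial J$, $D(h)(x_0)=0$, and $\pm D(h)>0$ on $J\setminus\{x_0\}$. Then $J$ contains a negative interval.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Extend each test function $h_i$ to both sides of its interval $I_i$ by multiples of $\varphi'$. Since $y=0$ at the endpoints, the extension lies in $H^2(\R)$. By Lemma \ref{lem:ident}c), $Q(\sum c_ih_i)=\sum c_i^2Q_{I_i}(h_i)$.

b) Let $h$ equal $0$ to the left of the zero $x_0$ and $\varphi'$ to the right. Then $h\in H^2(\R)$. Integration by parts gives $Q(h)=0$, and $Q(h,k)=-\varphi'''(x_0)k'(x_0)$ whenever $k(x_0)=0$. Since $\varphi'''(x_0)\ne0$, we have $Q_I(h+k)=Q(h+k)<0$ for a suitable small $k$ supported inside $I$.

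c) The interval $J$ is bounded because $\varphi$ is bounded, and $x_0$ is the only critical point in its closure. Let $I$ be bounded by the first zero of $y$ on each side of $x_0$. From $D(h)'=p\cH h$ we get $D(h)=O((x-x_0)^2)$, so $\xi D(h)$ is smooth. Lemma \ref{lem:ident}c) gives
\[
Q_I(h)=\int_I\xi D(h)'\,dx-[\xi D(h)]_I=-\int_IyD(h)\,dx<0 .\qedhere
\]
\end{proof}

Different critical points with $w\neq0$ have disjoint intervals $J$, and none of these contains a triple zero. The negative intervals supplied by b) and c), for any finite set of points, can therefore be chosen disjoint.

\begin{proof}[Proof of Proposition \ref{prop:SH}]
Here $\kappa=-1$ and $F=\frac14u^2((u-a)^2+b^2)$, where $a=2\nu/3$ and $a^2+b^2=2(1+\mu)$. The hypothesis gives $|a|\le5b/6$, and $uF'(u)>0$ for $u\ne0$. With $t=u-a$,
\[
\tfrac12(\log F)''=-\frac1{u^2}+\frac{b^2-t^2}{(b^2+t^2)^2}\le0,
\]
because for $|t|<b$ we have $(b^2+t^2)/\sqrt{b^2-t^2}\ge b+3t^2/(2b)\ge5b/6+|t|\ge|u|$.

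At a positive minimum or negative maximum of height $u_1$, take $h=1+cx\varphi'$ with $c=F'(u_1)/(4F(u_1))$. Then
\[
y=c-w/p^2,\qquad D(h)=F'(\varphi)-4cF(\varphi)-2cp^2 .
\]
Since $F'/F$ is nonincreasing on each half line, Lemma \ref{lem:negative}c) applies, with the lower sign at a minimum and the upper sign at a maximum. Parts a) and b) complete the proof.
\end{proof}

\subsection{Completing the Square}

To obtain positivity we use Legendre's method. Given a Lipschitz function $s$ on $I$, which we call a \emph{multiplier}, set
\[
Q_I^s(h)=Q_I(h)+[psy^2]_I .
\]
If $I$ is compact and $\xi$ is smooth on $I$, then Lemma \ref{lem:ident}b) gives
\begin{equation}\label{eq:square}
Q_I^s(h)=\int_I\Big((py'+sy)^2+W_s\,y^2\Big)dx,\qquad W_s=4F(\varphi)-2\kappa p^2+(ps)'-s^2 .
\end{equation}
Suppose that $\R$ is divided at finitely many noncritical points $x_i$, and that each piece has its own multiplier. Then
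\begin{equation}\label{eq:glue}
Q(h)=\sum_IQ_I^s(h)+\sum_ip(x_i)\big(s(x_i+)-s(x_i-)\big)y(x_i)^2 .
\end{equation}
We call a jump of $s$ \emph{admissible} if it is nonnegative when crossed in the direction of increasing $\varphi$. Admissible jumps contribute nonnegative terms to \eqref{eq:glue}.

\section{Counting unstable eigenvalues via active points}\label{S:count}

We now return to \eqref{eq:pde} with $-2\le P\le0$, so that $0\le\kappa\le1$. The proof of Theorem \ref{thm:sturm} has three steps. We first show that every pulse consists of peaks separated by very small oscillations. We then attach a negative interval to each active point. Finally, we construct multipliers which show that $Q\ge0$ under at most $N(\varphi)$ linear constraints, with equality only on the multiples of $\varphi'$.

We use the notation
\[
\sigma=\sqrt{1-\kappa^2},\qquad m=\frac{0.16\,\sigma^6}{1+3\kappa^2},\qquad g(u)=u\sqrt{1-2u/3}.
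\]
Thus $2F=g^2$ for $u\le3/2$. On $(0,3/2)$ the function $g$ is positive and strictly concave, with $g'(u)=(1-u)/\sqrt{1-2u/3}$ and $g^2\le g(1)^2=1/3$. We abbreviate $g(\varphi)$ to $g$ and define
\[
v=w-\kappa\varphi,\qquad \Gamma=\sigma^2\varphi^2-\tfrac23\varphi^3,\qquad \omega=p^2-\varphi w,\qquad y_0=y_\varphi=\omega/p^2 .
\]
Equations \eqref{eq:ode} and \eqref{eq:energy} give
\begin{equation}\label{eq:list}
\begin{aligned}
(pw)'&=\tfrac12(3w^2-g^2)+\kappa p^2, &\qquad \omega'&=pv-\varphi v',\\
pv'&=\tfrac12(w^2-g^2), & \omega''&=v^2+\sigma^2\varphi^2-\varphi^3,\\
(pv)'&=\tfrac32v^2+2\kappa\varphi v-\tfrac12\Gamma, & p\,\omega'&=v\omega+\tfrac12\varphi(v^2+\Gamma),\\
D(\varphi)&=-\tfrac13\varphi^3, & p^2y_0'&=\omega'-2pwy_0 .
\end{aligned}
\end{equation}
We also have $\cH\varphi=-\varphi^2$. Suppose that $h=a\varphi+p\zeta$ on a compact interval $I$, where $a$ is constant and $\zeta$ is smooth, and put $\eta=\zeta'$. Expanding $Q_I(h)$ with Lemma \ref{lem:ident}b) and c), we find
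\begin{equation}\label{eq:scaling}
Q_I(h)=\int_I\Big(p^2(\eta')^2+(2g^2-2\kappa p^2)\eta^2+\tfrac23a\eta\varphi^3-a^2\varphi^3\Big)dx+\Big[p^2y_0'(a^2y_0+2a\eta)+\frac{a^2\varphi^4}{3p}\Big]_I .
\end{equation}

\subsection{The Shape of a Pulse}

\begin{lemma}\label{lem:bounds}
Every pulse satisfies $-m\le\varphi<3/2$ and $(1+\kappa)p^2\le0.76$.
\end{lemma}
\begin{proof}
See \S\ref{A:bounds}.
\end{proof}

It follows that $w=\pm g\ne0$ at each critical point that is not a zero of $\varphi$. The lower bound on $\varphi$ also limits how steeply the graph can fall.

\begin{lemma}\label{lem:fall}
\begin{enumerate}[a)]
\item If $\varphi=0$ and $\varphi',\varphi'',\varphi'''\le0$ at some point, then $|\varphi'|+|\varphi''|\le1.02\,m$ there.
\item If $0<\varphi\le1$ and $w\le-g$ at some point, then $\varphi\le m/2$ there.
\item There is no local minimum with $\varphi\ge1$.
\end{enumerate}
\end{lemma}
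\begin{proof}
a) Place the point at $x=0$, and write $a=|\varphi'(0)|$ and $b=|\varphi''(0)|$. As long as $\varphi\le1$ we have $w''-2\kappa w=\varphi^2-\varphi\le1.16\,m$. By variation of constants,
\[
w(x)\le-b+0.58\,m\big(\cosh(\sqrt2x)-1\big),\qquad x\ge0 .
\]
Since $(\cosh(2\sqrt2)-5)/4<0.88$, two integrations give $\varphi(x)\le-ax-bx^2/2+1.03\,m$ for $0\le x\le2$. In particular, $\varphi$ does stay below $1$ on this interval. Now use $\varphi(2)\ge-m$.

b) Let $u_1$ be the value of $\varphi$ at the point. By \eqref{eq:energy}, $\varphi'\varphi'''\ge0$ there, so after a reflection both factors are nonpositive. While $0<\varphi\le1$ we have $w''\le2\kappa w$, so the inequalities $w\le-g(u_1)$ and $w'\le0$ persist. Hence $\varphi$ reaches zero with $|w|\ge g(u_1)$ and $p^2\ge2u_1g(u_1)\ge2g(u_1)^2$. Part a) gives $g(u_1)\le0.43\,m$. Since $g(u)\ge u/\sqrt3$ on $[0,1]$, we get $u_1\le0.12$. Then $g(u_1)\ge0.95\,u_1$, and the claim follows.

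c) At such a minimum $w>0$, and we may assume $w'\ge0$. Since $w''\ge2\kappa w$ while $\varphi\ge1$, the solution would be unbounded.
\end{proof}

Thus every local maximum is either a peak or has height at most $m/2$, and the active points are those listed after Definition \ref{def:label}. There is at least one peak, because $\int(w^2+2\kappa p^2+\varphi^2)=\int\varphi^3$. There are finitely many, because $\varphi$ is analytic and decays.

A \emph{flank} is a maximal open interval that has a peak as one endpoint and on which $\varphi>0$ and $p\ne0$. Its other end is a positive local minimum, a zero, or infinity. We call a flank \emph{short} if it meets a flank of the neighboring peak at a positive minimum, and \emph{long} otherwise. The lower end of a long flank has height $u_0\le m/2$. Indeed, if this end is a positive minimum, then the next critical point is a higher maximum that is not a peak.

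On a flank we can use $u=\varphi$ as the independent variable, as in \cite{PT,BV}. With $z=p^2$, equation \eqref{eq:energy} becomes
\begin{equation}\label{eq:flank}
z_u=2w,\qquad w_u=\kappa+\frac{w^2-g^2}{2z}.
\end{equation}
In particular,
\begin{equation}\label{eq:wg}
(w\pm g)_u=\kappa\pm g'+\frac{w\mp g}{2z}\,(w\pm g).
\end{equation}
Since $\kappa+g'\ge0$ for $u\le1$, the inequality $w\ge-g$ propagates upward along a flank as far as $u=1$.

\begin{lemma}\label{lem:flank}
\begin{enumerate}[a)]
\item Every flank contains a zero of $w$.
\item The function $\Xi=w^2+3g^2-2\kappa p^2$ is positive on every short flank, and on the part of every flank where $\varphi\ge1$.
\item On a long flank, $w<g$ for $u\ge1/2$, and $|w|<g$ for $1/2\le u\le1$. If $w=g$ somewhere on the flank, then the highest level $u_*$ at which this happens satisfies $u_*\le\sigma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
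a) Otherwise $w<0$ on the flank, which must then end at a simple zero. Let $a$ be the value of $|p|$ there. By \eqref{eq:energy} and Lemma \ref{lem:fall}a), $a<0.17$. Since $|p|\le a$ on the flank, the part where $1/4\le\varphi\le3/4$ has length $L\ge1/(2a)$. On this part $w<0$ and $w''\le-3/16$. Hence
\[
a\ge\int|w|\,dx\ge\frac3{16}\cdot\frac{L^3}{24}\ge\frac1{1024\,a^3},
\]
which contradicts $a<0.17$.

b) For $0.7\le u\le1.25$ we have $3g^2>0.78$, so $\Xi>0$ by Lemma \ref{lem:bounds}. Outside this range $|g'|>0.41$. At a zero of $\Xi$, equation \eqref{eq:flank} gives
\[
\Xi_u=g\,\Big(6g'-\frac{4gw}{z}\Big).
\]
There $2\kappa z=w^2+3g^2\ge2\sqrt3\,g|w|$, so $4g|w|/z\le4/\sqrt3<6|g'|$. Thus $\Xi_u$ has the sign of $g'$ at every zero. Since $\Xi=4g^2>0$ at the peak, there is no zero above $1.25$. If the flank ends at a positive minimum, then $\Xi>0$ there too, and there is no zero below $0.7$.

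c) The inequality $w>-g$ on $[1/2,1]$ follows from Lemma \ref{lem:fall}b). Suppose that $u_*$ exists. Since $w<g$ above $u_*$, equation \eqref{eq:wg} gives $g'(u_*)\ge\kappa$. Hence $u_*\le1$ and $(1-u_*)^2\ge\kappa^2(1-2u_*/3)$, which implies $u_*\le\sigma^2$. Below $u_*$ we have $\kappa-g'<0$, so \eqref{eq:wg} shows that $w>g$ on $(u_0,u_*)$.

It remains to exclude $u_*\ge1/2$. In that case $w\ge1/\sqrt6$ at $u=1/2$. Using $g(u)\ge u(1-0.37u)$ on $[0,1/2]$ and $u_0\le0.08$, we also get
\[
z(1/2)\ge2\int_{0.08}^{1/2}g\,du>0.21 .
\]
While $w\ge0$, equation \eqref{eq:flank} gives
\[
\frac{d}{du}\,\frac{1/3-w^2}{\sqrt z}=-\frac{2\kappa w}{\sqrt z}-\frac{w(1/3-g^2)}{z^{3/2}}\le0 .
\]
At the first zero of $w$ above $1/2$ we therefore have $z\ge4z(1/2)>0.84$. This contradicts Lemma \ref{lem:bounds}.
\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
Every pulse satisfies $\Mor(\varphi)\ge N(\varphi)$.
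\end{proposition}
\begin{proof}
By Lemma \ref{lem:negative}, it suffices to find a negative interval inside $J$ for each active point $x_0$ of height $u_1\ne0$.

Suppose first that $u_1>0$. Then $0<\varphi<3/2$ on $J$; at a peak this uses Lemma \ref{lem:flank}a). Let $\tau(u)=g(u_1)+g'(u_1)(u-u_1)$ be the tangent line to $g$, so that $\tau\ge g>0$, and take $h=\tau(\varphi)$. Then
\[
y=g'(u_1)-\frac{\tau w}{p^2},\qquad D(h)=g\,(\tau g'-\tau'g).
\]
The function $\tau g'-\tau'g$ vanishes at $u_1$ and has derivative $\tau g''<0$. Thus $D(h)$ has the sign of $u_1-\varphi$. At a peak, $w<0$ and $g'(u_1)<0$, and Lemma \ref{lem:negative}c) applies with the upper sign. At a positive minimum it applies with the lower sign.

Now suppose that $x_0$ is a negative maximum, so that $\sigma>0$. Set $\delta=\sigma^2/4$ and $h=\varphi-\delta x\varphi'$, for which $y=y_0-\delta$. The function $y_0=1-\varphi w/p^2$ tends to $-\infty$ at $x_0$ and equals $1$ on $\partial J$. We can therefore choose $I\subset J$ around $x_0$ with $y_0=\delta$ at its endpoints. Apply \eqref{eq:scaling} with $a=1$ and $\eta=-\delta$. By \eqref{eq:list}, the first boundary term is $-\delta\int_I\omega''+2\delta^2\int_I(pw)'$. Collecting terms,
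\[
Q_I(h)=\Big[\frac{\varphi^4}{3p}\Big]_I-\delta\int_I\Big((1-3\delta)w^2-2\kappa\varphi w+(1-\delta)\varphi^2\Big)dx+\Big(1-\frac\delta3+\frac{2\delta^2}3\Big)\int_I|\varphi|^3dx .
\]
The boundary term is negative, and the coefficient of the last integral is at most $1$. Since $(1-\delta)(1-3\delta)-\kappa^2=3\delta^2$, minimizing the quadratic expression over $w$ gives
\[
Q_I(h)<\int_I\varphi^2\Big(|\varphi|-\frac{3\delta^3}{1-3\delta}\Big)dx=\int_I\varphi^2\Big(|\varphi|-\frac3{16}\cdot\frac{\sigma^6}{1+3\kappa^2}\Big)dx .
\]
This is negative because $|\varphi|\le m$ on $I$.
\end{proof}

\subsection{The Upper Bound}

Set $\epsilon=\sigma/4$. We use four multipliers: $w$, $2w$, and
\[
s_0=-\frac{py_0'}{y_0}=2w-\frac{p\,\omega'}{\omega},\qquad s_1=2w-(1-\epsilon)v .
\]
By \eqref{eq:list} and Lemma \ref{lem:ident}a), their potentials in \eqref{eq:square} are
\begin{equation}\label{eq:W}
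\begin{aligned}
W_w&=\tfrac12\Xi, &\qquad W_{s_0}&=\varphi^3/(3y_0),\\
W_{2w}&=g^2-w^2, & W_{s_1}&=\big(\tfrac12-\tfrac\epsilon2-\epsilon^2\big)v^2+\tfrac{3-\epsilon}2\,\Gamma-2\epsilon\kappa\varphi v .
\end{aligned}
\end{equation}

The main case is a gap without active points. Both of its flanks are long and end at simple zeros. The interval between them is a finite union of \emph{lobes}, by which we mean intervals between consecutive simple zeros that contain exactly one critical point. On a lobe no constraint on $h$ is needed.

\begin{lemma}\label{lem:lobe}
If $I$ is a lobe on which $\varphi\le m/2$, then $Q_I^{s_1}(h)\ge0$ for every smooth $h$.
\end{lemma}
\begin{proof}
See \S\ref{A:lobe}.
\end{proof}

The next lemma connects the multiplier on the lobes to the one used near the peaks.

\begin{lemma}\label{lem:connect}
Suppose that a long flank ends at a simple zero. On the part where $0\le\varphi\le1$ there is a piecewise smooth multiplier $s$ such that $W_s\ge0$ and $s=2w$ near $\varphi=1$. All of its jumps are admissible, including the jump from $s_1$ to $s$ at the zero.
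\end{lemma}
\begin{proof}
Here $\sigma>0$, because $\varphi$ takes negative values. We orient the flank so that $p>0$.

Suppose first that the level $u_*$ of Lemma \ref{lem:flank}c) exists. Take $s=s_1$ below $u_*$ and $s=2w$ above it. On $[u_*,1]$ we have $|w|\le g$ by \eqref{eq:wg}, so $W_{2w}\ge0$. Below $u_*\le\sigma^2$ we have $\Gamma\ge\sigma^2\varphi^2/3$, and so
\[
W_{s_1}\ge\tfrac5{16}v^2+\tfrac{11}{24}\sigma^2\varphi^2-\tfrac12\sigma|\varphi v|\ge0 .
\]
At $u_*$ we have $v=g-\kappa u_*>0$, because $g^2-\kappa^2u_*^2=\Gamma>0$. The jump there is thus admissible.

Otherwise $w<g$ on the whole flank, so $w\le0$ at the zero. By \eqref{eq:energy} and Lemma \ref{lem:fall}a), at the zero we have $\omega'=pw\ge-0.27\,m^2$. Since $0<p\le1$, the formula for $\omega''$ in \eqref{eq:list} shows that between the levels $0$ and $\sigma^2$ the function $\omega'$ increases by at least
\[
\int_0^{\sigma^2}(\sigma^2u^2-u^3)\,du=\frac{\sigma^8}{12}>0.27\,m^2 .
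\]
Hence $\omega'>0$ at some level $u_2\in(0,\sigma^2)$. Take $s=s_0$ below $u_2$ and $s=2w$ above it.

We have $\omega=p^2>0$ at the zero and $\Gamma>0$ on $(0,u_2]$. The formula for $p\,\omega'$ in \eqref{eq:list} then shows that $\omega>0$ on $[0,u_2]$. Thus $s_0$ is well defined and $W_{s_0}\ge0$. At $u_2$ we have $w\ge-g$, since otherwise $v<0<v'$ and $\omega'=pv-\varphi v'<0$. By \eqref{eq:wg}, $|w|\le g$ on $[u_2,1]$, so $W_{2w}\ge0$ there. Finally, $s_0<2w$ at $u_2$, and $s_1=(1+\epsilon)w\le w=s_0$ at the zero. Both jumps are admissible.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $\varphi$ has $n$ peaks and that $n'$ of its gaps contain an active point. Then
\[
\Mor(\varphi)+\dim\ker\cH\le n+n'+1 .
\]
\end{proposition}
\begin{proof}
Let $h$ belong to the spectral subspace of $\cH$ for $(-\infty,0]$. Then $h$ is a finite sum of eigenfunctions, so it is real analytic, and $Q(h)\le0$. Impose the following $n+n'$ linear constraints.
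\begin{enumerate}[i)]
\item At each peak, $h=0$.
\item In each gap formed by two short flanks, $h=0$ at the minimum.
\item In each other gap containing an active point, $\xi$ takes the same value at the two points where $\varphi=1/2$.
\end{enumerate}
It suffices to show that these force $h$ to be a multiple of $\varphi'$. We divide $\R$ into pieces and choose multipliers as follows.

On short flanks take $s=w$. On long flanks take $s=w+\max(w,0)$ where $\varphi\ge1$. These choices agree near the peaks, and $\xi$ is smooth across the critical points involved by i) and ii). Lemma \ref{lem:flank} and \eqref{eq:W} give $W_s\ge0$, with strict inequality near the peaks.

In a gap without active points, use Lemma \ref{lem:connect} on the lower parts of the two flanks and $s_1$ on the lobes. By \eqref{eq:square} and Lemma \ref{lem:lobe}, $Q_I^s(h)\ge0$ on all of these pieces.

Everywhere else take $s=2w$. On the parts of the flanks where $1/2\le\varphi\le1$ we have $W_{2w}\ge0$ by Lemma \ref{lem:flank}c). What remains is two half lines and one interval in each gap of type iii). On each such piece $I$ we have $\varphi\le1/2$. We can subtract a multiple of $\varphi'$ from $h$ to obtain a function $\tilde h$ that vanishes at the finite endpoints of $I$. This does not change $y$, and it gives $B(\tilde h)=2pwy^2$ at these endpoints. Hence
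\[
Q_I^{2w}(h)=\int_I\Big((\tilde h'')^2+2\kappa(\tilde h')^2+(1-2\varphi)\tilde h^2\Big)dx\ge0 .
\]

The jumps at $\varphi=1$ are admissible because $2w\le w+\max(w,0)$. Thus every term in \eqref{eq:glue} is nonnegative. Since $Q(h)\le0$, every term vanishes, and so $y=0$ near a peak. By analyticity, $h$ is a multiple of $\varphi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sturm}]
Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
n+n'\le N(\varphi)\le\Mor(\varphi)\le n+n'+1-\dim\ker\cH\le n+n' .
\]
All of these inequalities are therefore equalities, which proves each assertion.
\end{proof}

\section{Classification of Pulses}\label{S:class}

Every zero of a pulse is a sign change, so each gap contains an even number of zeros. By Theorem \ref{thm:sturm}, $\ell_j$ is odd exactly when the $j$th gap contains an active point. A gap without zeros contains a positive minimum, so $\ell_j\ge1$. Every pulse thus has a label of the form in Theorem \ref{thm:class}, and
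\begin{equation}\label{eq:index}
\Mor(\varphi)=n+n_{\rm odd}.
\end{equation}
It remains to show that each label occurs exactly once. We first prove that the number of occurrences does not depend on $P$, and then compute it as $P\downarrow-2$.

\subsection{Continuation in the Parameter}

\begin{lemma}\label{lem:decay}
For each $n$ there are $C,c>0$ with the following property. If $-2\le P\le0$ and $\varphi$ is a pulse with $n$ peaks, then $|\varphi^{(i)}(x)|\le Ce^{-c\,d(x)}$ for $0\le i\le4$, where $d(x)$ is the distance from $x$ to the nearest peak.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bounds} and \eqref{eq:ode}, each derivative of $\varphi$ is uniformly bounded. The part of a flank where $\varphi\ge1/4$ has uniformly bounded length. Otherwise, by monotonicity, a sequence of translates would converge to a constant solution with value at least $1/4$ and with $H=0$, and there is no such solution. Thus the right side of
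\[
\big(\partial_x^4-2\kappa\partial_x^2+1-\min(\varphi,\tfrac14)\big)\varphi=\varphi\max(\varphi-\tfrac14,0)
\]
is bounded and is supported within a fixed distance of the peaks. The operator on the left is uniformly coercive on $H^2(\R)$. It remains so after conjugation by $e^\rho$, if $\rho$ is bounded and $\rho'$ and $\rho''$ are small. Take $\rho$ to be a mollification of $c\min(d,R)$ with $c$ small, and let $R\to\infty$. This bounds $e^{cd}\varphi$ uniformly. The bounds on the derivatives follow from \eqref{eq:ode}.
\end{proof}

\begin{proposition}\label{prop:cover}
Up to translation, the number of pulses with a given label is finite and independent of $P\in(-2,0]$. These pulses depend smoothly on $P$.
\end{proposition}
\begin{proof}
Let $\varphi_0$ be a pulse. Since it is nondegenerate, the implicit function theorem applies to
\[
\varphi''''+P\varphi''+\varphi-\varphi^2=t\varphi_0',\qquad\langle\varphi,\varphi_0'\rangle=0,\qquad(\varphi,t)\in H^4(\R)\times\R .
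\]
Pairing the first equation with $\varphi'$ gives $t=0$. Thus $\varphi_0$ lies on a locally unique smooth branch of pulses, modulo translation.

We claim that the label is locally constant along the branch. Every critical point with $\varphi\ge1$ is a peak with $w\neq0$, so the number of peaks is locally constant. Simple zeros persist. Near a triple zero of $\varphi_0$, the function $\varphi'''$ has a fixed sign, and \eqref{eq:energy} shows that $\varphi'\varphi'''\ge0$ at each zero of $\varphi$. All nearby zeros are therefore crossed in the same direction, so there is exactly one. Hence the number of zeros in each gap is locally constant. A gap without active points keeps this property, because its critical points satisfy $wF'(\varphi)<0$. The Morse index is locally constant by nondegeneracy, so \eqref{eq:index} shows that the other gaps keep their active points. This proves the claim.

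Next, consider a sequence of pulses with a fixed label, with first peak at $0$, and with $P\to P_*\in(-2,0]$. Suppose that the length of some gap tends to infinity. Translate its midpoint to the origin and divide $\varphi$ by the norm of $(\varphi,\varphi',\varphi'',\varphi''')$ there. By Lemma \ref{lem:decay}, a subsequence converges to a nonzero solution of $u''''+P_*u''+u=0$. The characteristic roots of this equation are not real, so the limit changes sign infinitely often. This contradicts the bound on the number of zeros in the gap. The peaks thus remain in a bounded interval, and by Lemma \ref{lem:decay} a subsequence converges in $H^4$ to a pulse. It has the same label by the claim.

The projection of the set of pulses with a given label to $(-2,0]$ is therefore a proper local homeomorphism. It is a finite covering, possibly empty.
\end{proof}

\subsection{Reduction near \texorpdfstring{$P=-2$}{P=-2}}

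We use the theorem of Amick and Toland \cite{AT}, see also \cite{BCT}: at $P=-2$ there is exactly one pulse $\varphi_*$ up to translation, and it can be taken even and positive, with $\varphi_*'<0$ on $(0,\infty)$. It is nondegenerate by Theorem \ref{thm:sturm}.

Fix $n$ and an odd function $\psi\in C_c^\infty(\R)$ with $\langle\psi,\varphi_*'\rangle=1$. Given $T=(T_1,\dots,T_{n-1})$, put $X_1=0$, $X_{j+1}=X_j+T_j$ and $\psi_i=\psi(\cdot-X_i)$. In the rest of this section, $o(1)$ refers to the limit in which $P\downarrow-2$ and all $T_j\to\infty$. Consider
\begin{equation}\label{eq:LS}
u''''+Pu''+u-u^2=\sum_{i=1}^nt_i\psi_i,\qquad\langle u,\psi_i\rangle=0,\quad1\le i\le n .
\end{equation}
The pair $u=\sum\varphi_*(\cdot-X_i)$, $t=0$ solves this system up to an error $o(1)$.

The linearization of \eqref{eq:LS} at this pair is Fredholm of index zero from $H^4\times\R^n$ to $L^2\times\R^n$, and it has a uniformly bounded inverse. To see this, take a bounded sequence $(h,t)$ whose images tend to zero. A weak limit near $X_i$ solves $\cH_*h=t_i\psi$ and $\langle h,\psi\rangle=0$, where $\cH_*$ is the operator of $\varphi_*$. Pairing with $\varphi_*'$ gives $t_i=0$, and then $h=0$. The term $h\sum\varphi_*(\cdot-X_i)$ therefore tends to zero in $L^2$, and so $h\to0$ in $H^4$.

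It follows that \eqref{eq:LS} has a unique solution $(u,t)$ in a fixed neighborhood of the approximate one. It lies within $o(1)$ of the approximate solution and is smooth in $T$.

Every pulse with $n$ peaks is of this form, up to translation, when $P$ is near $-2$. Indeed, by Lemma \ref{lem:decay}, its translates centered at any peak converge locally to a pulse at $P=-2$, which must be $\varphi_*$. The peaks therefore separate, and the pulse is within $o(1)$ of a sum of translates of $\varphi_*$ in $H^4$. Moving the centers by $o(1)$ gives the orthogonality conditions.

Now let $H_j$ be the value of $H(u)$ at the midpoint of $[X_j,X_{j+1}]$, and set $H_0=H_n=0$. Since $H(u)'=u'\sum t_i\psi_i$, we have $H_i-H_{i-1}=t_i\langle u',\psi_i\rangle$. Thus $u$ is a pulse if and only if all $H_j$ vanish. Differentiating the constraints in \eqref{eq:LS} gives
\begin{equation}\label{eq:triangular}
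\langle\partial_{T_j}u,\psi_i\rangle=\begin{cases}-\langle u',\psi_i\rangle,&i>j,\\0,&i\le j.\end{cases}
\end{equation}
Consequently the reduced energy satisfies
\begin{equation}\label{eq:gradient}
\frac{\partial E}{\partial T_j}=H_j,\qquad E(T)=\int_\R\Big(\tfrac12(u'')^2+\kappa(u')^2+F(u)\Big)dx .
\end{equation}

To evaluate $H_j$, write $\kappa=\cos2\theta$ with $0<\theta\le\pi/4$, and set $\alpha=\cos\theta$, $\beta=\sin\theta$ and $\lambda=\alpha-i\beta$. The Green's function of $\partial_x^4+P\partial_x^2+1$ is
\begin{equation}\label{eq:G}
G(x)=\frac{\Imag(\lambda^{-1}e^{-\lambda|x|})}{4\alpha\beta}=\frac{e^{-\alpha|x|}\sin(\beta|x|+\theta)}{4\alpha\beta}.
\end{equation}
It satisfies $|G(x)|\le C(1+|x|)e^{-\alpha|x|}$ uniformly as $\beta\to0$.

\begin{lemma}\label{lem:spacing}
Let $P$ be near $-2$ and let all $T_i$ be large.
\begin{enumerate}[a)]
\item If $|\sin\beta T_j|=1$, then $H_j$ has the sign of $\sin\beta T_j$.
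\item If $u$ is a pulse, then it has $n$ peaks, and its label satisfies $T_j=\ell_j\pi/\beta+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $u=G*f$ with $f=u^2+\sum t_i\psi_i$. Let $d(x)$ be the distance to the nearest $X_i$. Since $u$ is small where $d$ is large, estimating this convolution in the supremum norm with weight $e^{3\min(d,R)/4}$ and letting $R\to\infty$ gives
\[
|u|\le Ce^{-3d/4},\qquad|f|\le Ce^{-3d/2}.
\]
Let $\bar x$ be the midpoint of $[X_j,X_{j+1}]$, and define
\[
A_1=\int_{-\infty}^{\bar x}e^{\lambda(x-X_j)}f\,dx,\qquad A_2=\int_{\bar x}^\infty e^{\lambda(X_{j+1}-x)}f\,dx .
\]
By dominated convergence and the evenness of $\varphi_*$, both $A_i$ tend to $M=\int e^x\varphi_*^2>0$, and both $\beta^{-1}\Imag A_i$ tend to $-\int xe^x\varphi_*^2$. Hence $A_i=|A_i|e^{-\sqrt{-1}\,\beta a_i}$, where $a_1$ and $a_2$ tend to the same finite limit.

The identity
\[
H(u)(x)=-\tfrac13u(x)^3-\iint_{x_1<x<x_2}G'(x_2-x_1)f(x_1)f(x_2)\,dx_1dx_2
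\]
holds because both sides vanish at $-\infty$ and have derivative $(f-u^2)u'$. At $x=\bar x$ it gives
\begin{equation}\label{eq:Hj}
H_j=\frac{|A_1||A_2|}{4\alpha\beta}\,e^{-\alpha T_j}\sin\beta(T_j-a_1-a_2)+O(e^{-9T_j/8}).
\end{equation}
This proves a).

Suppose now that $u$ is a pulse. It has $n$ peaks because it is close to $\sum\varphi_*(\cdot-X_i)$. By \eqref{eq:Hj},
\begin{equation}\label{eq:k}
T_j-a_1-a_2=k\pi/\beta+o(1)
\end{equation}
for an integer $k$, and $k\ge1$ because $T_j$ is large. We must show that $k=\ell_j$. The estimates that follow are uniform in $k$.

For $x\in[X_j,X_{j+1}]$, put $r_1=x-X_j$ and $r_2=X_{j+1}-x$. Then
\[
u=\Phi_1+\Phi_2+O(e^{-3d/2}),\qquad\Phi_i=\frac{|A_i|}{4\alpha\beta}\,e^{-\alpha r_i}\sin\vartheta_i,\qquad\vartheta_i=\beta(r_i-a_i)+\theta,
\]
and the same error bound holds for two derivatives. Indeed, by \eqref{eq:G} the error is an integral of $f(x')$ between $x$ and $\bar x$, against a kernel bounded by $C(1+|x-x'|)e^{|x-x'|}$. Fix a large $R$ and consider three regions.

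Where $r_1\le R$ or $r_2\le R$, the function $u$ is close in $C^2$ to a translate of $\varphi_*$. It has no zeros there, and no critical points other than the peaks.

Where $R\le r_1\le T_j/2-R$, the quantity $|\Phi_1|+|\Phi_1'|$ is comparable to $e^{-\alpha r_1}(1+|\sin\vartheta_1|/\beta)$. By \eqref{eq:k}, $|\sin\vartheta_2|\le|\sin\vartheta_1|+C\beta$. Hence $u-\Phi_1$ and its first two derivatives are bounded by $Ce^{-R/2}(|\Phi_1|+|\Phi_1'|)$. It follows that $u$ has one zero near each zero of $\Phi_1$ and no others. These correspond to $\vartheta_1=l\pi$ with $0<l<k/2$. Since $\Phi_1''+2\alpha\Phi_1'+\Phi_1=0$, we also get $uu''<0$ at each critical point, so none is active. The region $R\le r_2\le T_j/2-R$ is treated in the same way. Together the two regions contain $k-1$ zeros if $k$ is odd, and $k-2$ zeros if $k$ is even.

Finally, let $x=\bar x+r$ with $|r|\le R$. By \eqref{eq:k}, $\vartheta_1$ and $\vartheta_2$ are equal to $k\pi/2+\beta(1\pm r+o(1))$. A constant multiple of $u$ therefore converges in $C^2$ to
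\[
\cosh r\quad\text{if $k$ is odd},\qquad\cosh r-r\sinh r\quad\text{if $k$ is even}.
\]
In the first case this region has no zeros and one active point. In the second it has two zeros and one critical point, which is not active. In both cases $\ell_j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Fix a label. By \eqref{eq:index} and Proposition \ref{prop:cover}, it suffices to show that the label occurs exactly once for $P$ near $-2$. For $n=1$ this follows at once from the reduction \eqref{eq:LS}. For $n\ge2$, consider the box
\[
\mathcal B=\{T:\ |\beta T_j-\ell_j\pi|\le\pi/2\ \text{ for all }j\}.
\]
By \eqref{eq:gradient} and Lemma \ref{lem:spacing}b), the pulses with this label are the solutions $u$ at the zeros of $\nabla E$ in $\mathcal B$. By Lemma \ref{lem:spacing}a), the $j$th component of $\nabla E$ has opposite signs on the two faces where $T_j$ is extreme. Thus $\nabla E$ has Brouwer degree $\pm1$ on $\mathcal B$.

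Let $Y=\{h\in H^2(\R):\langle h,\psi_i\rangle=0\text{ for all }i\}$, and form $\cH$ and $Q$ with $u$ in place of $\varphi$. The linearization of \eqref{eq:LS} is invertible for all $T\in\mathcal B$. Hence $Q|_Y$ is nondegenerate, and its index $n_Y$ is constant on $\mathcal B$.

At a zero of $\nabla E$ we have $t=0$, so $\cH\,\partial_{T_j}u$ lies in the span of the $\psi_i$. The functions $u'$ and $\partial_{T_j}u$ are therefore $Q$-orthogonal to $Y$. By \eqref{eq:triangular} they span a complement of $Y$. The Hessian of $E$ has entries $Q(\partial_{T_i}u,\partial_{T_j}u)$. By Theorem \ref{thm:sturm} and \eqref{eq:index}, it is nonsingular and has index $n+n_{\rm odd}-n_Y$. All zeros of $\nabla E$ in $\mathcal B$ thus contribute to the degree with the same sign, and so there is exactly one.
\end{proof}

\section{Future Directions}\label{S:future}

We have shown that for $-2<P\le0$ the shape of a pulse of \eqref{eq:pde} determines both the pulse and its number of unstable eigenvalues. The classification for positive $P$ remains open. The identities of \S\ref{S:form} hold for either sign of $P$, but we used $P\le0$ in the estimates on the flanks and in the treatment of the region $\varphi\le1/2$. It would be interesting to locate the first value of $P$ at which a pulse degenerates, and to prove the rules observed in \cite{BCT} for the branches that coalesce beyond it.

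For the Swift--Hohenberg equation, Proposition \ref{prop:SH} gives only a lower bound. Equality cannot be expected in general, since the Morse index changes at a fold of a snaking branch while the pattern of critical points does not. An exact count would have to use additional information about the profile near its two fronts.

Finally, Theorem \ref{thm:class} supplies the Morse index that enters the Hamiltonian--Krein count for solitary waves of the fifth order Korteweg--de Vries equation, as discussed in \cite{CDB2}. Deciding which multi-pulses are stable for that flow also requires control of the imaginary eigenvalues with negative Krein signature.

\appendix
\section{Appendix: Proofs of technical results}\label{S:app}

\subsection{Proof of Lemma \ref{lem:ident}}\label{A:ident}

By \eqref{eq:energy}, $2(p')^2-4pp''+2\kappa p^2=4F(\varphi)-2\kappa p^2$. Substituting $h=p\xi$ into $D(h)$ and using $D(p)=0$ gives
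\[
D(h)=(p^2y')'+\big(4pp''-2(p')^2-2\kappa p^2\big)y,
\]
which is a). Next, substitute $h''=p''\xi+2p'y+py'$ and $F''(\varphi)p=2\kappa p''-p''''$ into $q(h)$. Comparing the coefficients of $\xi^2$, $\xi y$, $\xi y'$, $yy'$ and $y^2$ gives
\[
q(h)=B(h)'+p^2(y')^2+\big(2(p')^2-4pp''+2\kappa p^2\big)y^2,
\]
which is b).

After integration by parts, c) reduces to the identity
\[
h''k'-h'''k+2\kappa h'k-B(h,k)=p^2y_h'y_k-\xi_kD(h)
\]
at noncritical points. By the two computations above, both sides have derivative
\[
p^2y_h'y_k'+(4F(\varphi)-2\kappa p^2)y_hy_k-k\,\cH h .
\]
Both sides are local, so we may cut off $k$ outside a small neighborhood of the point in question. The two sides are then equal. \qed

\subsection{Proof of Lemma \ref{lem:bounds}}\label{A:bounds}

At the global maximum $F(\varphi)\ge0$, so $\varphi\le3/2$. Equality would give $\varphi'=\varphi''=\varphi'''=0$ and $\varphi''''=3/4$ at a maximum, which is impossible.

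Suppose that $\varphi$ has a negative minimum at which $w^2\ge1/3$. After a reflection, $w'\ge0$ there. Since $w''>0$ while $\varphi<0<w$, the solution reaches zero with $p>0$ and $w>1/\sqrt3$. For $\varphi\ge0$ we have $2F\le1/3$, so \eqref{eq:energy} keeps $w'>0$ from then on, and $\varphi$ is unbounded. Hence $\varphi^2\le2F(\varphi)=w^2<1/3$ at every negative minimum. We conclude that $0\le\varphi^2\le9/4$ on $\R$.

We now use $\varphi=G*\varphi^2$, with $G$ as in \eqref{eq:G}. For $P=-2$ the formulas below are read in the limit $\theta\to0$, where $G=(1+|x|)e^{-|x|}/4$. Put $c=\cot\theta\ge1$ and $\varrho=e^{-\pi c}\le e^{-\pi}$. Summing over the intervals between the zeros of $G$ and of $G'$ gives
\[
\int_\R\max(-G,0)\,dx=\frac{e^{-(\pi-\theta)c}}{2\alpha(1-\varrho)},\qquad\int_\R\max(\pm G',0)\,dx=\frac{1+\varrho}{4\alpha(1-\varrho)} .
\]
Since $1+\kappa=2\alpha^2$, the second formula yields $(1+\kappa)p^2\le2(9/16)^2(1.091)^2<0.76$. The first yields
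\[
\varphi\ge-m_0,\qquad m_0=\frac{9\,e^{-(\pi-\theta)c}}{8\alpha(1-\varrho)} .
\]

At $\theta=\pi/4$ we have $\kappa=0$ and $m_0<0.158$. It therefore suffices to show that $m_0(1+3\kappa^2)/\sigma^6$ increases with $\theta$, where $\sigma=\sin2\theta$. The factor $1/(\alpha(1-\varrho))$ is increasing. The logarithmic derivative of the other factors is
\[
c+(\pi-\theta)(1+c^2)-6\Big(c-\frac1c\Big)-\frac{12\kappa\sigma}{1+3\kappa^2}.
\]
Using $\pi-\theta>2.35$, $4\kappa\sigma\le1+3\kappa^2$ and $6/c\ge8-8c/3$, we bound this below by $2.35c^2-\frac{23}3c+7.35$. This quadratic has negative discriminant, so it is positive. \qed

\subsection{Proof of Lemma \ref{lem:lobe}}\label{A:lobe}

Let $x_0$ be the critical point in $I$, and put $a=h(x_0)/\varphi(x_0)$. Since $p$ has a simple zero at $x_0$, we can write $h=a\varphi+p\zeta$ with $\zeta$ smooth, and \eqref{eq:scaling} applies. At the endpoints we have
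\[
\varphi=0,\qquad y=a+\eta,\qquad y_0=1,\qquad s_1=(1+\epsilon)w,\qquad \omega'=pv=pw=-p^2y_0' .
\]
The boundary terms in $Q_I^{s_1}(h)$ therefore add up to
\[
\big[ps_1\eta^2+2\epsilon a\,pv\eta+\epsilon a^2\omega'\big]_I .
\]
Write this as the integral of its derivative. By \eqref{eq:list}, $(pv)'-vs_1=(\frac12-\epsilon)v^2-\frac12\Gamma$, and we obtain
\begin{align*}
Q_I^{s_1}(h)=\int_I\Big(&(p\eta'+s_1\eta+\epsilon av)^2+W_{s_1}\eta^2+\epsilon a\eta\big((1-2\epsilon)v^2-\Gamma\big)+\tfrac23a\eta\varphi^3\\
&+a^2\big(\epsilon(1-\epsilon)v^2+\epsilon\sigma^2\varphi^2-(1+\epsilon)\varphi^3\big)\Big)dx .
\end{align*}
In $W_{s_1}$, use $2\epsilon\kappa|\varphi v|\le v^2/8+\sigma^2\varphi^2/2$. The integrand is then at least $v^2R_1+\varphi^2(\sigma^2R_2-\varphi R_3)$, where
\begin{align*}
R_1&=\big(\tfrac38-\tfrac\epsilon2-\epsilon^2\big)\eta^2+\epsilon(1-2\epsilon)a\eta+\epsilon(1-\epsilon)a^2,\\
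R_2&=\big(1-\tfrac\epsilon2\big)\eta^2-\epsilon a\eta+\epsilon a^2,\\
R_3&=\big(1-\tfrac\epsilon3\big)\eta^2-\tfrac23(1+\epsilon)a\eta+(1+\epsilon)a^2 .
\end{align*}
Since $0\le\epsilon\le1/4$, these forms satisfy
\[
R_1\ge\tfrac3{16}\eta^2-\epsilon|a\eta|+\tfrac34\epsilon a^2\ge0,\qquad R_2\ge\tfrac34\epsilon(a^2+\eta^2),\qquad0\le R_3\le\tfrac53(a^2+\eta^2).
\]
Finally, $\varphi\le m/2\le0.08\,\sigma^3=0.32\,\epsilon\sigma^2$. Hence $\varphi R_3\le\sigma^2R_2$, and the integrand is nonnegative. \qed

\begin{thebibliography}{CDB09b}

\bibitem[AT92]{AT} C.~J. Amick and J.~F. Toland. Homoclinic orbits in the dynamic phase-space analogy of an elastic strut. \emph{European J. Appl. Math.}, 3:97--114, 1992.

\bibitem[BCT96]{BCT} B.~Buffoni, A.~R. Champneys, and J.~F. Toland. Bifurcation and coalescence of a plethora of homoclinic orbits for a Hamiltonian system. \emph{J. Dynam. Differential Equations}, 8:221--279, 1996.

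\bibitem[BJP24]{BJP} M.~Beck, J.~Jaquette, and H.~Pieper. The Maslov index, degenerate crossings and the stability of pulse solutions to the Swift--Hohenberg equation. arXiv:2403.04003, 2024.

\bibitem[BJP25]{BJP2} M.~Beck, J.~Jaquette, and H.~Pieper. Resonant vector bundles, conjugate points, and the stability of pulse solutions to the Swift--Hohenberg equation using validated numerics: Part I. arXiv:2510.24417, 2025.

\bibitem[Buf95]{Buf} B.~Buffoni. Infinitely many large amplitude homoclinic orbits for a class of autonomous Hamiltonian systems. \emph{J. Differential Equations}, 121:109--120, 1995.

\bibitem[BV02]{BV} J.~B. van den Berg and R.~C. Vandervorst. Second order Lagrangian twist systems: simple closed characteristics. \emph{Trans. Amer. Math. Soc.}, 354:1393--1420, 2002.

\bibitem[CDB09a]{CDB} F.~Chardard, F.~Dias, and T.~J. Bridges. On the Maslov index of multi-pulse homoclinic orbits. \emph{Proc. R. Soc. A}, 465:2897--2910, 2009.

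\bibitem[CDB09b]{CDB2} F.~Chardard, F.~Dias, and T.~J. Bridges. Computational aspects of the Maslov index of solitary waves. arXiv:0905.2134, 2009.

\bibitem[CT93]{CT} A.~R. Champneys and J.~F. Toland. Bifurcation of a plethora of multi-modal homoclinic orbits for autonomous Hamiltonian systems. \emph{Nonlinearity}, 6:665--721, 1993.

\bibitem[Dev76]{Dev} R.~L. Devaney. Homoclinic orbits in Hamiltonian systems. \emph{J. Differential Equations}, 21:431--438, 1976.

\bibitem[How20]{How} P.~Howard. The Maslov index and spectral counts for linear Hamiltonian systems on $\R$. arXiv:2011.01121, 2020.

\bibitem[IP93]{IP} G.~Iooss and M.-C. P\'erou\`eme. Perturbed homoclinic solutions in reversible 1:1 resonance vector fields. \emph{J. Differential Equations}, 102:62--88, 1993.

\bibitem[KPS19]{KPS} T.~Kapitula, R.~Parker, and B.~Sandstede. A reformulated Krein matrix for star-even polynomial operators with applications. arXiv:1909.06411, 2019.

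\bibitem[PT01]{PT} L.~A. Peletier and W.~C. Troy. \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}. Birkh\"auser, 2001.

\bibitem[San97]{San97} B.~Sandstede. Instability of localized buckling modes in a one-dimensional strut model. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 355:2083--2097, 1997.

\bibitem[San98]{San98} B.~Sandstede. Stability of multiple-pulse solutions. \emph{Trans. Amer. Math. Soc.}, 350:429--472, 1998.

\end{thebibliography}

\end{document}
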